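\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\calclayout

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\zz}{[\![z]\!]}
\newcommand{\St}{\mathrm{St}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{The mod $p$ quantum Hikita conjecture via Verma traces}
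\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Lee conjectured that the quantum Hikita isomorphism, taken modulo $p$, matches Frobenius-constant quantizations with quantum Steenrod operations. They proved this for Springer resolutions and hypertoric varieties when $p$ is large. We show that, if torus fixed points are isolated and quantum multiplication by divisors has simple spectrum, a quantum Hikita isomorphism in characteristic zero has this property for almost all $p$ exactly when it matches Verma traces with the fundamental solution of the quantum connection. We deduce the conjecture, for large $p$, for good ADE quiver theories with minuscule framing and for moduli of framed sheaves on the plane. For Springer resolutions and hypertoric varieties we prove it at every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}
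Let $(X,X^!)$ be a symplectically dual pair. The \emph{quantum Hikita conjecture} of Kamnitzer, McBreen and Proudfoot \cite{KMP} predicts an isomorphism $\Phi$ between two $D$-modules. The first, $M_{eq}$, is the module of twisted traces of the quantization $\cA$ of $X$. The second, $M_{Kah}$, is the equivariant quantum $D$-module of $X^!$, with the loop parameter $t$ set equal to the weight $\hbar$ of the symplectic form.

Modulo a prime $p$, both modules acquire extra endomorphisms. A Frobenius-constant quantization gives operators $\Lambda(b)$ on $M_{eq}$, and the quantum Steenrod operations give operators $\Sigma_b$ on $M_{Kah}$. Bai and Lee \cite[\S3.3]{BL} conjectured that the two $D$-modules are isomorphic modulo $p$ in a way that matches these operators. We call this the \emph{mod $p$ conjecture}. Their main theorem \cite[Theorem 1.6]{BL} proves it for Springer resolutions and hypertoric varieties when $p\gg0$. The proof compares both families of operators with the $p$-curvature, and needs cohomology to be generated in degree two.

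This paper gives a general method for passing from characteristic zero to the mod $p$ conjecture. It does not use the $p$-curvature or generation in degree two.

\subsection{Main results}
The setting is made precise in Section \ref{sec:setup}. The Hamiltonian torus $T^!$ has a finite number $r$ of fixed points $F\in X^!$, and $a$ denotes its equivariant parameters. Each $F$ determines a Verma module over $\cA$, with normalized graded trace $\tr_F$. It also determines a component $\Psi_F$ of the fundamental solution of the quantum connection.

\begin{thm}\label{thm:main}
Let $\Phi$ be a quantum Hikita isomorphism in characteristic zero. Assume that the operators of quantum multiplication by divisors on $X^!$ have jointly simple spectrum. Then $\Phi$ reduces to an isomorphism modulo all large $p$, and the following are equivalent.
\begin{enumerate}
\item[(a)] The reduction intertwines $\Lambda$ and $\Sigma|_{t=\hbar}$ for all large $p$.
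\item[(b)] It does so for infinitely many $p$.
\item[(c)] In characteristic zero, $\tr_F=\Psi_F|_{t=\hbar}\circ\Phi$ for every $F$.
\end{enumerate}
\end{thm}

When divisors already distinguish the fixed points classically, we can treat each prime separately. Write $\cO=\cA/\hbar$ and let $B(\cO)$ be the coordinate ring of its torus fixed scheme.

\begin{thm}\label{thm:criterion}
Let $\Phi$ be a quantum Hikita isomorphism in characteristic zero, and let $p$ be an odd prime such that divisors separate the fixed points modulo $p$. Then the mod $p$ conjecture holds at $p$ if and only if
\begin{equation}\label{eq:length}
\dim_{\F_p}B(\cO)/(p,a)=r .
\end{equation}
In that case $\Phi$ itself reduces to an isomorphism with the required property.
\end{thm}

Condition \eqref{eq:length} holds for almost all $p$. So if divisors separate the fixed points over $\Q$, the conjecture of \cite{KMP} implies that of \cite{BL} for $p\gg0$ with no further hypothesis. We apply the two theorems as follows.

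\begin{thm}\label{thm:examples}
The mod $p$ conjecture holds in the following cases.
\begin{enumerate}
\item Dual Springer resolutions of any type, and Gale dual hypertoric varieties, for \emph{every} odd prime $p$.
\item The Coulomb and Higgs branches of a good ADE quiver gauge theory with minuscule framing, for $p\gg0$. This includes all good theories of type $A$.
\item The Coulomb branch of the Jordan quiver and the moduli space $\mathcal M(\ell,n)$ of framed rank $\ell$ sheaves on the plane, for $p\gg0$.
\end{enumerate}
\end{thm}

\begin{rem}
In (2) and (3) we invert $1-z^\beta$ for both the equivariant and the K\"ahler roots $\beta$. We do not prove that these two finite sets coincide, which is a characteristic zero assertion of \cite{KMP}. For the Hilbert scheme $\mathcal M(1,n)$, the isomorphism sends $1$ to a power of $1\pm z$ instead of $1$.
\end{rem}

\begin{rem}
Part (1) includes bad primes and torsion primes, at which the cohomology of the flag variety need not be generated in degree two. In (3), divisors generally fail to separate the fixed points even over $\Q$. For example, the partitions $(4,1,1)$ and $(3,3)$ have the same sum of contents. The specialized $p$-curvature cannot distinguish such points.
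\end{rem}

\subsection{Methods}
At $t=\hbar$, both $\Lambda$ and $\Sigma$ are actions of the classical ring $H^*_{T^!}(X^!;\F_p)$. After localization this ring is a product of $r$ fields. Each action is therefore a decomposition of the $D$-module into $r$ pieces of rank one, and we must compare two decompositions. If divisors separate the fixed points there is only one such decomposition, which leads to Theorem \ref{thm:criterion}.

In general, we show that each decomposition is the reduction of one that does not depend on $p$. On the trace side, this holds because central elements act on Verma modules by scalars. On the quantum side, we keep $t$ and $\hbar$ independent and split the connection formally in powers of $t$. This splitting is integral, and modulo $p$ it is given by Steenrod operators of quantum idempotents. Using many primes at once, we show that it extends over $z=0$, agrees with the splitting defined by $\Psi$, and can be specialized to $t=\hbar$ compatibly with reduction.

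\subsection{Related work and open questions}
Dinkins, Karpov and Krylov \cite{DKK} proved a quasimap form of the quantum Hikita conjecture, over $\mathbb C\zz$, for the quivers in (2) and (3). We use their theorem. Condition (c) is the Gromov--Witten form of their Conjecture 1.4, and the idea of comparing the two modules through their solutions is taken from \cite{KMP,DKK}. Their introduction records an expectation of Lee that their isomorphism is compatible with \cite{BL}. Theorem \ref{thm:examples} confirms this for the Gromov--Witten operators.

The $t$-adic splitting of a connection is classical. Its relation to quantum Steenrod operations was used for monotone manifolds by Chen \cite{Che} and by Pomerleano and Seidel \cite{PS}. The equality of $\Sigma_x$ with the $p$-curvature for divisors $x$ is studied in \cite{Lee,BLP,Rez,Sei}. The proof in \cite{BL} uses \cite{Lee}, where that equality is obtained for almost all $p$ under a hypothesis comparing two constructions of shift operators. We need neither the equality nor that hypothesis.

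We do not prove the mod $p$ conjecture for all dual pairs, since it contains the characteristic zero conjecture. We have also not been able to remove the simple spectrum hypothesis from Theorem \ref{thm:main}. The prime $2$ is excluded because the equivariant operators of \cite{Lee} are constructed for odd $p$.

\subsection{Organization of the paper}
Section \ref{sec:setup} fixes the setting. Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}, and Section \ref{sec:main} proves Theorem \ref{thm:main}. The examples are treated in Section \ref{sec:examples}.

\section{Quantum Hikita conjecture mod $p$: Setting}\label{sec:setup}

\subsection{Dual pairs}
Fix a localization $\oo$ of $\Z$ containing $1/2$. All primes considered are non-invertible in $\oo$. We take $\oo=\Z[1/N]$ in Theorem \ref{thm:main} and $\oo=\Z_{(p)}$ in Theorem \ref{thm:criterion}. We reduce to $\F_p$, since the statements over other fields of characteristic $p$ follow by extension of scalars.

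\subsubsection{The variety $X^!$}
Let $X^!$ be a complex conical symplectic resolution whose Hamiltonian torus $T^!$ has $r<\infty$ fixed points. Put $\bT=T^!\times\mathbb G_m$ and
\[
H=H^*_\bT(X^!;\oo),\qquad \Gamma=H_2(X^!;\Z).
\]
By the Bia\l ynicki-Birula decomposition, $H$ is even and free of rank $r$ over $\oo[a,\hbar]$. We use the notation
\[
L=\Q(a,\hbar),\qquad L_p=\F_p(a,\hbar),\qquad R_p=\Z[a,\hbar]_{(p)} .
\]
Thus $R_p$ is a discrete valuation ring with fraction field $L$ and residue field $L_p$.

Let $e$ be the determinant of the restriction map $H\to\oo[a,\hbar]^r$. Then $e|_{\hbar=0}\ne0$ by the localization theorem. Call $p$ \emph{admissible} if $e|_{\hbar=0}\not\equiv0\pmod p$. We write $e_F$ for the idempotent of $H[1/e]$ supported at $F$, and also for the corresponding diagonal matrix. The quantum product $\star$ is integral, and is congruent to the cup product modulo $\hbar$; see \cite{BMO} and \cite[\S2]{Lee}.

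\subsubsection{The quantization of $X$}
Let $\cA$ be a graded $\oo[a,\hbar]$-algebra, flat over $\oo[\hbar]$, with a compatible weight decomposition $\cA=\bigoplus_{\lambda\in\Gamma}\cA_\lambda$. We assume that $\cO=\cA/\hbar$ is commutative, torsion-free, finitely generated and nonnegatively graded, with $\cO^0=\oo$. The space $H^2_\Q$ is identified with a subspace of $\cA^2_0\otimes\Q$, compatibly with $a$ and $\hbar$, so that
\[
[x,m]=\hbar\langle\lambda,x\rangle m\qquad(x\in H^2_\Q,\ m\in\cA_\lambda).
\]
In \cite{BL} one has $\cO^1=0$, and this subspace is all of $\cA_0^2\otimes\Q$.

Fix a finite set $\Delta\subset\Gamma$ in an open half-space, with the following properties.
\begin{itemize}
\item The algebra $\cO$ has homogeneous generators with weights in $\Delta\cup-\Delta\cup\{0\}$.
\item Effective curve classes lie in $\N\Delta$.
\item Quantum multiplication by divisors is defined over
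\[
S=\oo[z^\beta:\beta\in\N\Delta][(1-z^\beta)^{-1}:\beta\in\Delta].
\]
\end{itemize}
In \cite{BL}, $\Delta$ is the common set of positive equivariant and K\"ahler roots.

By induction on degree, $\cA$ is spanned over $\oo[\hbar]$ by \emph{ordered monomials} in lifts of the generators. In these, factors with weight in $\Delta$ come first and those with weight in $-\Delta$ come last. Put
\[
B(\cA)=\cA_0\Big/\sum_{\beta\in\Delta}\cA_\beta\cA_{-\beta},\qquad B(\cO)=B(\cA)/\hbar .
\]
Ordered monomials show that $\cA_\lambda\cA_{-\lambda}$ vanishes in $B(\cA)$ for every nonzero $\lambda\in\N\Delta$. They also show that $B(\cO)$ is the quotient of $\cO$ by its generators of nonzero weight.

We say that \emph{divisors separate the fixed points modulo $p$} if there are classes $x_1,\dots,x_s$, lying in both $\cA_0^2$ and $H^2$, with the following property: for $F\neq F'$, some $x_i$ has $x_i|_F\not\equiv x_i|_{F'}$ modulo $(p,\hbar)$. Such a prime is admissible, because the $x_i$ then generate $\F_p(a)^r$.

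\subsection{The two $D$-modules}
Write $\partial_xz^\beta=\langle\beta,x\rangle z^\beta$, and set
\begin{align*}
M_{eq}&=(S\otimes\cA_0)\big/\langle mm'-z^\lambda m'm:\lambda\in\N\Delta,\ m\in\cA_\lambda,\ m'\in\cA_{-\lambda}\rangle, &\nabla_x&=\hbar\partial_x+x\,\cdot,\\
M_{Kah}&=S\otimes H,&\nabla_x&=\hbar\partial_x+x\star.
\end{align*}
The signs of $\hbar$ and $z^\beta$ are normalized as in \cite{KMP}. A map is \emph{flat} if it commutes with the $\nabla_x$. For an $\oo[a,\hbar]$-algebra $R$, let $R\zz$ be the completed monoid algebra of $\N\Delta$, and put $M\zz_R=M\otimes_{S[a,\hbar]}R\zz$.

\begin{defn}
A \emph{quantum Hikita isomorphism} is a flat, graded, $S[a,\hbar]$-linear isomorphism $\Phi:M_{eq}\otimes\Q\to M_{Kah}\otimes\Q$ with two properties. At $z=0$ it gives an algebra isomorphism $B(\cA)_\Q\cong H_\Q$. Also $\Phi(1)=f\cdot1$ for a unit $f\in S$.
\end{defn}

In \cite{KMP,BL} one has $f=1$. We allow other units only to include the Hilbert scheme. Restriction to $F$ defines a character $\chi_F:\cA_0\to B(\cA)\to\Q[a,\hbar]$.

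\subsection{The operators in characteristic $p$}
Let $\AS:\F_p[a]\to\F_p[a,\hbar]$ be the ring map sending each equivariant parameter $y$ to $y^p-\hbar^{p-1}y$.

\subsubsection{Frobenius-constant quantizations}
For each $p$ we are given a ring map $\Lambda:\cO/p\to Z(\cA/p)$. It sends weight $\lambda$ to weight $p\lambda$, satisfies $\Lambda(b)\equiv b^p\pmod\hbar$, and equals $\AS$ on $\F_p[a]$. Multiplication by $\Lambda(b)$ defines an action of $B(\cO)/p$ on $M_{eq}/p$ by flat operators \cite[\S3.2.1]{BL}. It factors through $B(\cO)$ because $\Lambda(\cO_\beta\cO_{-\beta})M_{eq}$ is killed by the unit $1-z^{p\beta}=(1-z^\beta)^p$.

\subsubsection{Quantum Steenrod operations}
For $b\in H/p$, the operator $\Sigma_b$ is an $L_p[t]\zz$-linear endomorphism of $H\otimes L_p[t]\zz$. We use only the following properties, for which see \cite{SW}, \cite[\S2]{Lee} and \cite[\S3.1.2]{BL}.
\begin{enumerate}
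\item[(S1)] The map $b\mapsto\Sigma_b$ is a unital ring homomorphism for the quantum product. A scalar $c\in\F_p[a,\hbar]\zz$ acts by $\St(c)$. Here $\St$ is the ring map with $\St(z^\beta)=z^{p\beta}$ and $\St(y)=y^p-t^{p-1}y$ for each equivariant parameter $y$, including $\hbar$.
\item[(S2)] At $z=0$, $\Sigma_b$ is cup product with the total Steenrod power of $b$. At $t=0$ it is $(b\star)^p$.
\item[(S3)] The operator $\Sigma_b$ commutes with $t\partial_x+x\star$ for all $x\in H^2$.
\end{enumerate}
Since $\St(\hbar)$ vanishes at $t=\hbar$, the operators $\Sigma_b|_{t=\hbar}$ give an action of the classical ring
\[
\bar H_p=H/(p,\hbar)=H^*_{T^!}(X^!;\F_p).
\]

\subsubsection{The conjecture}
The mod $p$ conjecture asks for a quantum Hikita isomorphism $\Phi$ with coefficients in $\F_p$ such that
\begin{equation}\label{eq:intertwine}
\Phi\circ\Lambda(b)=\Sigma_b|_{t=\hbar}\circ\Phi\qquad\text{for all } b\in B(\cO)/p\cong\bar H_p .
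\end{equation}
In \cite{BL} the class $b$ may also have Novikov coefficients. This adds nothing, since $z^\beta$ acts on both sides by $z^{p\beta}$.

\section{Flat idempotents and the criterion at a prime}\label{sec:criterion}

\subsection{Integral forms}

\begin{lem}\label{lem:free}
Let $\Phi$ be a quantum Hikita isomorphism.
\begin{enumerate}
\item We have $M_{eq}/\hbar=S\otimes B(\cO)$.
\item Suppose $B(\cO)$ is generated over $\oo[a]$ by $r$ homogeneous elements. Then their lifts form a basis of $B(\cA)$ over $\oo[a,\hbar]$ and of $M_{eq}$ over $S[a,\hbar]$. Moreover $M_{eq}|_{z=0}=B(\cA)$.
\item If $\oo=\Z[1/N]$, then after enlarging $N$ the hypothesis of (2) holds, $\Phi$ is an isomorphism over $\oo$, and all primes are admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $\hbar$ the relations of $M_{eq}$ are $(1-z^\lambda)\cO_\lambda\cO_{-\lambda}=0$. As $1-z^\beta$ is invertible for $\beta\in\Delta$, this gives (1).

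In (2), the lifts generate both modules by the graded Nakayama lemma. They are independent because both modules have rank $r$ over $\Q$. Hence $B(\cA)$ embeds in $H_\Q$ and is commutative. The module $M_{eq}|_{z=0}$ is the quotient of $B(\cA)$ by commutators, so it equals $B(\cA)$.

For (3), the algebra $B(\cO)$ is finitely presented over $\oo$. So its isomorphism with $H/\hbar$ over $\Q$ is defined after inverting an integer. Then (2) applies, and the matrices of $\Phi^{\pm1}$ have finitely many denominators.
\end{proof}

\subsection{The two decompositions}
Let $p$ be admissible, so that $\bar H_p\otimes\F_p(a)=\bigoplus_F\F_p(a)e_F$. The two actions of $\bar H_p$ are semilinear over the injective map $\AS$. They therefore extend to this product of fields, acting on $M_{eq}\zz_{L_p}$ and $M_{Kah}\zz_{L_p}$ respectively. Put
\[
E^{eq}_F=\Lambda(e_F),\qquad E^{Kah}_F=\Sigma_{e_F}|_{t=\hbar}.
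\]
In defining $E_F^{eq}$ we assume that $\Phi$ is an isomorphism over $\Z_{(p)}$. These operators are flat idempotents, and
\begin{equation}\label{eq:spectral}
\Lambda(b)=\sum_F\AS(b|_F)E_F^{eq},\qquad \Sigma_b|_{t=\hbar}=\sum_F\AS(b|_F)E_F^{Kah}.
\end{equation}
Thus \eqref{eq:intertwine} is equivalent to $\Phi E_F^{eq}=E_F^{Kah}\Phi$ for all $F$.

\begin{lem}\label{lem:constant}
We have $\chi_F(\Lambda(b))=\AS(b|_F)$ for $b\in(\cO/p)_0$. Both $E_F^{eq}$ and $E_F^{Kah}$ equal $e_F$ at $z=0$.
\end{lem}

\begin{proof}
The ring map $\chi_F\circ\Lambda$ kills $\cO_\beta\cO_{-\beta}$, so it factors through $\bar H_p$. It takes values in the field $L_p$ and extends $\AS$. Hence it equals $b\mapsto\AS(b|_{F'})$ for some fixed point $F'$. Modulo $\hbar$ it is $b\mapsto(b|_F)^p$, so $F'=F$. This proves the assertions on $\Lambda$. The assertion on $\Sigma$ follows from (S2) and the naturality of Steenrod powers.
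\end{proof}

We will twice use the following elementary fact. If $\pi$ is an idempotent, then
\begin{equation}\label{eq:idem}
[\pi,Y]=0\ \text{ and }\ \pi Y+Y\pi=Y\qquad\Longrightarrow\qquad Y=0 .
\end{equation}
Indeed $Y=2\pi Y$, and multiplying by $\pi$ gives $\pi Y=0$.

\subsection{Proof of Theorem \ref{thm:criterion}}
Given an isomorphism modulo $p$, setting $z=\hbar=a=0$ gives $B(\cO)/(p,a)\cong H^*(X^!;\F_p)$. So \eqref{eq:length} is necessary.

Conversely, assume \eqref{eq:length}. By the graded Nakayama lemma over $\oo=\Z_{(p)}$, Lemma \ref{lem:free}(2) applies. We first show that $\Phi$ is integral.

The algebra $B(\cA)$ is finite over the normal ring $\oo[a,\hbar]$, so each $\chi_F$ takes values in that ring. Hence $B(\cA)\otimes R_p$ and $H\otimes R_p$ are both subalgebras of $R_p^r$. By separation and Lagrange interpolation, the $x_i$ generate $R_p^r$. So both subalgebras equal $R_p^r$.

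By Nakayama's lemma, $M_{eq}\zz_{R_p}$ is spanned by monomials in the $\nabla_{x_i}$ applied to $1$. Likewise $M_{Kah}\zz_{R_p}$ is spanned by the same monomials applied to $f\cdot1$. Thus the matrices of $\Phi^{\pm1}$ have entries in
\[
R_p\zz\cap(S\otimes\Q)[a,\hbar]=S[a,\hbar].
\]
The equality follows by clearing the denominators $1-z^\beta$ and applying Gauss's lemma. So $\Phi$ is an isomorphism over $\Z_{(p)}$. When $\cO^1=0$, its degree two part at $z=0$ identifies $\cA_0^2$ with $H^2$. It therefore identifies the two rings of differential operators as well.

Now identify the two modules modulo $p$ by $\Phi$. Suppose $E_F^{eq}\ne E_F^{Kah}$, and let $z^\beta Y$ be a term of lowest order in the difference. By Lemma \ref{lem:constant}, $\beta\neq0$. In the fixed point basis, flatness gives
\[
\big(\hbar\langle\beta,x_i\rangle+x_i|_{F'}-x_i|_{F''}\big)Y_{F'F''}=0 .
\]
By separation, $Y$ is diagonal. Since both operators are idempotent, $e_FY+Ye_F=Y$. So $Y=0$ by \eqref{eq:idem}, a contradiction. Now \eqref{eq:spectral} gives \eqref{eq:intertwine}. \qed

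\section{Verma traces and the fundamental solution}\label{sec:main}

In this section $\oo=\Z[1/N]$, and we enlarge $N$ finitely many times.

\subsection{The $D$-module of twisted traces}\label{ssec:verma}
The Verma module $\mathsf M_F$ is the quotient of $\cA\otimes L$ by the left ideal generated by $\ker\chi_F$ and the $\cA_{-\beta}$ for $\beta\in\Delta$. Its weight zero part is spanned by a nonzero vector $v_F$. Ordered monomials show that its weights lie in $\N\Delta$ and that its weight spaces are finite-dimensional. Define
\[
\tr_F(m)=\sum_{\mu\in\N\Delta}z^\mu\,\mathrm{Tr}\big(m\,|\,\mathsf M_{F,\mu}\big)\qquad(m\in\cA_0).
\]
As in \cite{KMP}, cyclicity of the trace shows that $\tr_F$ descends to $M_{eq}$, and
\[
\tr_F\circ\nabla_x=(\hbar\partial_x+x|_F)\circ\tr_F .
\]
At $z=0$ it equals $\chi_F$. Hence $\tr=(\tr_F)_F$ is an isomorphism $M_{eq}\zz_L\to L\zz^r$. Put $Q_F=\tr^{-1}\circ e_F\circ\tr$.

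Let $R\subset L$ be a discrete valuation ring containing $\oo[a,\hbar]$. Ordered monomials also show that the lattice $(\cA\otimes R)v_F$ has finitely generated, hence free, weight spaces. So $\tr_F$ has coefficients in $R$.

\begin{prop}\label{prop:trace}
For large $p$, the matrix $Q_F$ has entries in $R_p\zz$ and reduces to $E_F^{eq}$.
\end{prop}

\begin{proof}
The matrix $\tr$ has entries in $R_p\zz$, and it is invertible over this ring because it is so at $z=0$. The reduction modulo $p$ of $(\cA\otimes R_p)v_F$ is generated by $v_F$. The central element $\Lambda(b)$ therefore acts on it by the scalar $\chi_F(\Lambda(b))=\AS(b|_F)$. Thus $\tr_F\circ\Lambda(b)=\AS(b|_F)\tr_F$ modulo $p$. Compare with \eqref{eq:spectral}.
\end{proof}

\subsection{The quantum $D$-module}
This subsection concerns $X^!$ alone, and $t$ is independent of $\hbar$. Assume that divisors have jointly simple quantum spectrum. Choose an integral class $x\in H^2$ which is positive on $\Delta$ and such that $x\star$ has simple spectrum. Write $\partial=\partial_x$, and let $C=\sum_\beta C_\beta z^\beta$ be the matrix of $x\star$ in the fixed point basis. Then $C_0=\mathrm{diag}(x|_F)$.

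The \emph{fundamental solution} is the unique matrix $\Psi=1+O(z)$ over $L(t)\zz$ such that
\[
t\partial\Psi=\Psi C-C_0\Psi .
\]
It is the usual generating series of two-point descendant invariants. It intertwines $t\partial_y+y\star$ with $t\partial_y+y\,\cup$ for every divisor $y$. Let $\Psi_F$ be its row indexed by $F$, and put $P_F=\Psi^{-1}e_F\Psi$. The coefficients of $P_F$ are determined by $P_{F,0}=e_F$ and the recursion
\begin{equation}\label{eq:recursion}
\big(t\langle\beta,x\rangle+\mathrm{ad}\,C_0\big)P_{F,\beta}=-\sum_{\gamma\ne0}[C_\gamma,P_{F,\beta-\gamma}].
\end{equation}

Let $\epsilon_F$ be the idempotent for $\star$ that equals $e_F$ at $z=0$, and let $\pi_F=\epsilon_F\star$. For admissible $p$, Hensel's lemma shows that $\epsilon_F$ is defined over $\Z[a,\hbar]_{(p,\hbar)}\zz$ and satisfies $\epsilon_F\equiv e_F\pmod\hbar$. We have $C=\sum_F u_F\pi_F$ with distinct eigenvalues $u_F$.

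The next lemma is the classical formal splitting of a connection.

\begin{lem}\label{lem:split}
Let $D$ be a commutative ring with a derivation $\partial$. Let $C=\sum u_F\pi_F$ be a matrix over $D$, where the $\pi_F$ are the projectors associated with a basis and the $u_F-u_{F'}$ are units for $F\ne F'$. Then there is a unique idempotent matrix $\Pi_F$ over $D[\![t]\!]$ such that
\[
\Pi_F\equiv\pi_F\pmod t,\qquad t\partial\Pi_F+[C,\Pi_F]=0 .
\]
\end{lem}

\begin{proof}
In the given basis the connection has the form $t\partial+U+tU'$, with $U=\mathrm{diag}(u_F)$. The operator $\mathrm{ad}\,U$ is invertible on off-diagonal matrices. So gauge transformations $1+t^nG_n$, for $n=1,2,\dots$, remove the off-diagonal terms one order at a time. Conjugating the coordinate projectors by their product gives the $\Pi_F$.

If two solutions first differ by $t^nY$, then $[C,Y]=0$, so $Y$ commutes with $\pi_F$. Idempotence gives $\pi_FY+Y\pi_F=Y$. Now apply \eqref{eq:idem}.
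\end{proof}

\begin{prop}\label{prop:quantum}
\begin{enumerate}
\item The matrix $P_F$ has entries in $\Q[a,\hbar,t]_{(\hbar,t)}\zz$, and $P_F|_{t=0}=\pi_F$. The coefficients of $\Psi$ are regular along $t=\hbar$.
\item For all large $p$, the matrix $P_F|_{t=\hbar}$ has entries in $R_p\zz$ and reduces to $E_F^{Kah}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a splitting defined at all large primes.}
Order $\Gamma$ by $\langle\,\cdot\,,x\rangle$, breaking ties lexicographically. Then $\N\Delta$ is well ordered. For a ring $R$, let $R(\!(\Gamma)\!)$ be the ring of series $\sum c_\beta z^\beta$ with well-ordered support. A series whose leading coefficient is a unit is invertible in it.

Choose $p_0$ so that every $p\geq p_0$ satisfies three conditions:
\begin{itemize}
\item $p$ is admissible;
\item the leading coefficients of the $u_F-u_{F'}$ are units of $R_p$;
\item those linear forms $(x|_F-x|_{F'})|_{\hbar=0}$ which are nonzero remain nonzero modulo $p$.
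\end{itemize}
Apply Lemma \ref{lem:split} over $L(\!(\Gamma)\!)$ to obtain $\Pi_F$. By uniqueness, $\Pi_F$ is defined over $R_p(\!(\Gamma)\!)[\![t]\!]$ for every $p\ge p_0$. Its reduction is the idempotent given by the lemma over $L_p(\!(\Gamma)\!)$.

\emph{Step 2: the reduction is a Steenrod operator.}
Let $u\in\F_p[a,\hbar]$ be prime to $\hbar$. Then $\St(u)$ does not vanish identically on any hyperplane $t=j\hbar$ with $j\in\F_p$. Indeed, it restricts to $u^p$ if $j=0$, and to $\AS(u|_{\hbar=0})$ otherwise.

Let $\mathcal R_p$ be obtained from $L_p[t]$ by inverting all these $\St(u)$. Elements of $\mathcal R_p$ have no poles along the hyperplanes $t=j\hbar$. In particular $\mathcal R_p\subset L_p[\![t]\!]$.

By (S1), $\Sigma$ extends to give an idempotent matrix $E_F=\Sigma_{\epsilon_F}$ over $\mathcal R_p\zz$. Since $\epsilon_F\equiv e_F\pmod\hbar$, we have $E_F|_{t=\hbar}=E_F^{Kah}$. By (S2), $E_F|_{z=0}=e_F$ and $E_F|_{t=0}=\pi_F^p=\pi_F$. By (S3), $t\partial E_F+[C,E_F]=0$. The uniqueness in Lemma \ref{lem:split} now gives
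\begin{equation}\label{eq:reduction}
\Pi_F\equiv E_F\pmod p\qquad\text{for all }p\ge p_0 .
\end{equation}

\emph{Step 3: the splitting is the expansion of $P_F$.}
An element of $L$ whose reduction vanishes for infinitely many $p$ is zero. Apply this to the coefficient of each $t^kz^\beta$ in \eqref{eq:reduction}. We find that $\Pi_F$ is supported on $\N\Delta$ and has $z^0$-term $e_F$. Hence $\Pi_F$ solves \eqref{eq:recursion} over the field $L(\!(t)\!)$, where the solution is unique. So $\Pi_F$ is the expansion of $P_F$ at $t=0$.

\emph{Step 4: denominators.}
Write an entry of $P_{F,\beta}$ as $g/h$, with $g,h\in\Z[a,\hbar,t]$ coprime. Let $\varphi\in\mathcal R_p$ be the corresponding entry of $E_F$. By Step 3, for every $p\geq p_0$ the expansion of $g/h$ lies in $R_p[\![t]\!]$, and
\begin{equation}\label{eq:gh}
g\equiv h\varphi\pmod p .
\end{equation}
In particular $p\nmid h$, since otherwise $p$ would divide $g$ as well.

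By \eqref{eq:recursion}, every nonconstant irreducible factor $\lambda$ of $h$ divides either $e$ or a linear form $x|_{F'}-x|_{F''}+mt$ with $m>0$. We claim that $\lambda$ cannot have the form $c\hbar+m't$ with $m'\neq0$. Suppose it does. Choose an auxiliary prime $p'\ge p_0$ such that $p'\nmid m'$ and $\lambda\nmid g$ modulo $p'$. By Step 2, the entry $\varphi$ for the prime $p'$ has no pole along $\lambda=0$. Then \eqref{eq:gh} shows that $\lambda\mid g$ modulo $p'$, a contradiction.

So each $\lambda$ either divides $e$ or is a linear form that involves $a$. By the choice of $p_0$, it follows that $h|_{\hbar=t=0}\not\equiv0\pmod p$ for all $p\geq p_0$. This proves the assertions about $P_F$ in (1). It also allows us to set $t=\hbar$ in \eqref{eq:gh}, which proves (2).

\emph{Step 5: regularity of $\Psi$.}
Let $\sigma$ be the row of $P_F$ indexed by $F$, divided by its diagonal entry $1+O(z)$. Then $\Psi_F=\Psi_{FF}\,\sigma$. The equation for $\Psi$ gives
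\[
t\,\partial\log\Psi_{FF}=(\sigma C)_F-x|_F .
\]
The right side has no $z^0$-term, and its coefficients are regular along $t=\hbar$. So the coefficients of $\Psi_{FF}$, and hence of $\Psi_F$, are regular there too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The first assertion is Lemma \ref{lem:free}(3). Set $t=\hbar$ from now on. By Propositions \ref{prop:trace} and \ref{prop:quantum}, for large $p$ the identity \eqref{eq:intertwine} is equivalent to
\[
\Phi Q_F\equiv P_F\Phi\pmod p\qquad\text{for all }F.
\]
The two sides do not depend on $p$. Hence (a) and (b) are each equivalent to the equalities $\Phi Q_F=P_F\Phi$ over $L\zz$.

These equalities say that $G=\tr\circ\Phi^{-1}\circ\Psi^{-1}$ is diagonal. The matrix $G$ commutes with $\hbar\partial+C_0$ and equals $1$ at $z=0$. If it is diagonal, then $\partial G=0$, so $G=1$. Finally, $G=1$ is condition (c). \qed

\section{Quantum Hikita conjecture mod $p$: Examples}\label{sec:examples}

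For Springer resolutions and hypertoric varieties, \cite[Theorems 7.17 and 6.13]{KMP} gives a $D$-module isomorphism over $\mathbb C$ with $\Phi(1)=1$. Both modules are generated by $1$, so $\Phi$ is defined over $\Q$ and is an algebra isomorphism at $z=0$. We verify the hypotheses of Theorem \ref{thm:criterion} with $\oo=\Z_{(p)}$, for any odd $p$.

\subsection{Springer resolutions}
Let $G$ be split, semisimple and simply connected over $\oo$, with Weyl group $W$ and Lie algebras $\fg\supset\mathfrak b=\ft\oplus\fn$. The dual variety is $X^!=T^*(G^!/B^!)$, with $G^!$ adjoint.

The universal deformation of $T^*(G/B)$ is $\widetilde\fg^*=G\times^B\fn^\perp$. Let $\cO$ be its ring of functions. Let $\cA$ be the ring of global sections of its standard quantization $\widetilde{\mathcal D}_\hbar$, the Rees sheaf of monodromic crystalline differential operators on $G/B$. There are two copies of $\ft$ in $\cO$. One lies in $\fg$, and the other consists of the parameters $a$.

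\subsubsection{The $D$-module of twisted traces}
The Koszul argument in the next proof is of a familiar kind; compare \cite{Hes,Zhu}.

\begin{lem}\label{lem:springer}
The ring $\cO$ is free over $\Sym\,\fg$, with a basis of weight zero elements of degrees $2\ell(w)$, $w\in W$. We have $\cA/\hbar=\cO$. The central map of \cite[\S1.2]{BMR} defines a Frobenius-constant quantization $\Lambda:\cO/p\to Z(\cA/p)$.
\end{lem}

\begin{proof}
We may assume that $G$ is simple.

Suppose first that $(G,p)\ne(G_2,3)$. The normalized invariant form on $\fg$ pairs opposite root vectors to $1$ or to the ratio of squared root lengths. These are units in $\oo$, so $\fn\cong(\fg/\mathfrak b)^*$ as $B$-modules. Hence the Koszul resolution of $\widetilde\fg^*\subset G/B\times\fg^*$ has terms $\Omega^i_{G/B}\otimes\Sym\,\fg$.

Over any field, $H^j(G/B,\Omega^i)$ vanishes for $j\ne i$. For $j=i$ it is a trivial representation of dimension $\#\{w:\ell(w)=i\}$ \cite[II.6.18]{Jan}. The same then holds over $\oo$. So the hypercohomology spectral sequence is concentrated in total degree zero.

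It follows that $\cO$ is free with a basis as stated. It also follows that the structure sheaf of $\widetilde\fg^*$ has no higher cohomology. Therefore $\cA/\hbar=\cO$, and both $\cO$ and $\cA$ commute with reduction modulo $p$. The sheaf map of \cite{BMR} then gives $\Lambda$.

Now let $(G,p)=(G_2,3)$ and $k=\overline\F_3$. The coroots are nonzero in $\ft_k$, so $G\cdot\ft_k^*$ is dense in $\fg_k^*$. Thus invariant functions on $\fg_k^*$ restrict injectively to $\ft_k^*$. It follows that Chevalley's isomorphism over $\Q$ restricts to $(\Sym\,\fg)^G\cong(\Sym\,\ft)^W$ over $\oo$.

Since $3$ is not a torsion prime of $G_2$, the ring $\Sym\,\ft$ is free over $(\Sym\,\ft)^W$ on elements of degrees $2\ell(w)$ \cite{Dem}. So
\[
\cO'=\Sym\,\fg\otimes_{(\Sym\,\ft)^W}\Sym\,\ft
\]
is free over $\Sym\,\fg$ with a basis as stated. The natural map $\cO'\to\cO$ is an isomorphism over $\Q$.

The kernel of the map from $\cO'_k$ to functions on $\widetilde\fg^*_k$ is a $G$-stable submodule. Its image in the fibre of $\cO'_k$ at a general $\xi\in\ft_k^*$ is zero. Indeed, that fibre has dimension $|W|$, and $\Sym\,\ft$ separates the $|W|$ points $(wB,\xi)$. By density the kernel is zero. Hence $\cO'=\cO$.

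So $\cO$ is generated by $\fg$ and $\ft$. These lift to $\cA$, which gives $\cA/\hbar=\cO$. On these generators the central map is $y\mapsto y^p-\hbar^{p-1}y^{[p]}$, which lies in $\cA/p$.
\end{proof}

By the lemma, $B(\cO)$ is the quotient of $\cO$ by the root vectors of $\fg$. It is therefore free over the first copy of $\Sym\,\ft$. So $B(\cO)/p$ is Cohen--Macaulay, with Hilbert series
\[
\frac{\sum_wq^{2\ell(w)}}{(1-q^2)^{\operatorname{rk}G}} .
\]
The two copies of $(\Sym\,\ft)^W$ agree in $B(\cO)_\Q$, and hence in the torsion-free ring $B(\cO)$. So $B(\cO)$ is finite over $\oo[a]$. The parameters $a$ thus form a regular sequence in $B(\cO)/p$. The quotient has dimension $|W|=r$, which is \eqref{eq:length}.

\subsubsection{The quantum $D$-module}
An element $x$ of the coroot lattice of $G$ defines a line bundle on $G^!/B^!$. The identification of \cite[\S7]{KMP} sends $x\in\ft\subset\fg$ to its equivariant Chern class, up to sign and a $\rho$-shift in $\frac12\Z\hbar$. Modulo $\hbar$, this class restricts to $\pm w(x)$ at the fixed point $w$. For odd $p$, reduction $\mathrm{GL}_n(\Z)\to\mathrm{GL}_n(\F_p)$ is injective on finite subgroups. So these classes separate the fixed points modulo $p$, and Theorem \ref{thm:criterion} applies.

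\begin{rem}
For the primes considered in \cite{BL}, the algebra $\cA/p$ is their model $U_\hbar\fg\otimes_{Z_{\mathrm{HC}}}\Sym\,\ft[\hbar]$; see \cite[\S3]{BMR}. The $B$-algebra of that model is generated in degree two. The ring $H^*(G^!/B^!;\F_p)$ is not, when $p=3$ in types $F_4,E_6,E_7,E_8$ or $p=5$ in type $E_8$ \cite{Dem}. At these primes the conjecture is false for that model, and the full ring of global sections is needed.
\end{rem}

\subsection{Hypertoric varieties}
Let $K\subset\mathbb G_m^n$ be a unimodular subtorus, with cocharacter lattice $\mathfrak k\subset\Z^n$. Let $\cA$ be the algebra of $K$-invariants in the Weyl algebra over $\oo[\hbar]$. Then $\cO=\oo[x_i,y_i]^K$, and $\Lambda$ sends $x_i,y_i$ to $x_i^p,\partial_i^p$.

Put $u_i=x_iy_i$. Then $\cO_0=\oo[u_1,\dots,u_n]$, and the parameters $a$ are the linear forms in the $u_i$ given by $\mathfrak k$. The ideal defining $B(\cO)$ is generated by the monomials $\prod u_i^{|\lambda_i|}$ for $0\neq\lambda\in\mathfrak k^\perp$.

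By unimodularity, the primitive vectors of minimal support in $\mathfrak k^\perp$ have entries $0,\pm1$. So $B(\cO)$ is the Stanley--Reisner ring of a matroid. Its bases are the sets $J$ for which $\mathfrak k\to\Z^J$ is an isomorphism. Over any field this ring is Cohen--Macaulay, and the $a$ form a linear system of parameters. The dimension of the quotient is then the number of bases \cite[Ch.~III]{Sta}. This does not depend on the field, and it equals $r$ over $\Q$. So \eqref{eq:length} holds.

The elements $x_i\partial_i$ correspond to the standard integral divisor classes on $X^!$ \cite[\S6]{KMP}. At the fixed point indexed by a basis $J$, the class $u_i$ restricts to $0$ if $i\notin J$. If $i\in J$ it restricts to a primitive vector of $\mathfrak k$. So divisors separate the fixed points modulo every $p$. This completes the proof of Theorem \ref{thm:examples}(1).

\subsection{Quiver varieties}
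Consider a quiver with dimension vector $\mathsf v$ and framing $\mathsf w$, of one of two kinds.
\begin{itemize}
\item An ADE quiver with Cartan matrix $\mathsf C$, where all $\mathsf v_i>0$ and $\mathsf w$ is supported at minuscule vertices. We assume the theory is \emph{good}, meaning $\mathsf w-\mathsf C\mathsf v\geq0$.
\item The Jordan quiver with $(\mathsf v,\mathsf w)=(n,\ell)\neq(1,1)$.
\end{itemize}
Let $X^!$ be the Nakajima variety and $T^!$ the maximal flavor torus. Let $\cA$ be the flavor-deformed quantized Coulomb branch with coefficients in $\Z[1/N]$ \cite{BFN}. The proof of finite generation in \cite[Proposition 6.8]{BFN} applies over this ring. The map $\Lambda$ is Lonergan's \cite{Lon}, and it equals $\AS$ on parameters by \cite[Proposition 3.30]{Lon}.

The poles of quantum multiplication by divisors are given by \cite[\S1.3]{MO}. We include the simple roots in $\Delta$. For $\ell=1$ we also include $2$, so that $1\pm z$ is invertible.

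In the ADE case, a fixed point is a decomposition $\mathsf v=\sum_k\mathsf v^{(k)}$ indexed by the framing lines. The first Chern class of the $i$-th tautological bundle restricts to $\sum_k\mathsf v_i^{(k)}a_k$ modulo $\hbar$. So divisors separate the fixed points. In the Jordan case, the divisor generates quantum cohomology by \cite[Theorem 1.3.3]{MO}. In both cases the spectrum is simple.

By Theorem \ref{thm:main}, it remains to construct a quantum Hikita isomorphism satisfying (c).

\subsubsection{The quantum $D$-module}
Let $\cH=H^*_{G_{\mathsf v}\times\bT}(\mathrm{pt};\Q)\subset\cA_0\otimes\Q$. For $\tau\in\cH$, let $V^\tau$ be the quasimap vertex with descendant $\tau$, and let $\widehat V^\tau\in H_\Q[t]\zz$ be the capped vertex. Let $\Psi^{0+}$ be the analogue of $\Psi$ for two-pointed stable quasimaps. We use three known results.
\begin{enumerate}
\item[(V1)] The capping equation $V^\tau=\Psi^{0+}\widehat V^\tau$ holds, and $\Psi^{0+}$ is the fundamental solution of the quasimap connection \cite[\S7]{Oko}, \cite{DKK}.
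\item[(V2)] The map from $\cH\zz$ to the $z$-adic completion of $M_{eq}\otimes\Q$ is onto. The map $\tau\mapsto\widehat V^\tau|_{t=\hbar}$ induces a graded isomorphism $\Phi_0$ from this completion to $H_\Q\zz$ with the quasimap connection \cite[Conjecture 1.3 and Theorem 2]{DKK}. At $z=0$ it is induced by the Kirwan map, so it is an algebra isomorphism $B(\cA)_\Q\cong H_\Q$.
\item[(V3)] If $V^1=1+c(z)/t+O(t^{-2})$, where $c(z)$ is a multiple of the unit class, then $\Psi^{0+}=e^{c(z)/t}\Psi$. This is the equivariant quasimap wall-crossing formula \cite{Zho} (see also \cite{CK}) for two-point invariants, combined with the string equation. Its complete intersection hypothesis holds here because the moment map is flat \cite{CB}.
\end{enumerate}

\begin{lem}\label{lem:mirror}
The hypothesis of (V3) holds. We have $c=0$, except for the Hilbert scheme, where $e^{c/\hbar}$ is an integer power of $1\pm z$.
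\end{lem}

\begin{proof}
The series $V^1$ is a sum over components of the fixed locus of loop rotation. On such a component, the tautological bundles at $0\in\mathbb P^1$ split by loop weight $j$. This gives a decomposition $\mathsf v=\sum_j\mathsf v^j$. Put $\mathsf v'=\mathsf v-\mathsf v^0$, which is nonzero in nonzero degree.

The virtual tangent space is the cohomology of a virtual bundle on $\mathbb P^1$ that is a sum of dual pairs $\mathcal O(j)\oplus\mathcal O(-j)$. For $j>0$, such a pair contributes rank one to the moving part, with leading Euler class $\pm jt$. So the component contributes $O(t^{-m})$. Here $m$ is the number of weights of the matter representation with nonzero loop weight, minus the number of such roots.

In the ADE case, with $(\,,)$ the Cartan pairing,
\[
m=\mathsf w\cdot\mathsf v'-\tfrac12\Big((\mathsf v,\mathsf v)-\sum_j(\mathsf v^j,\mathsf v^j)\Big)
=(\mathsf w-\mathsf C\mathsf v)\cdot\mathsf v'+\tfrac12(\mathsf v',\mathsf v')+\tfrac12\sum_{j\neq0}(\mathsf v^j,\mathsf v^j)\ \geq\ 2 .
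\]
In the Jordan case $m=\ell\,\mathsf v'$. This is at least $2$ unless $\ell=\mathsf v'=1$.

In that remaining case there is one component in each degree $j\geq1$, namely the nested Hilbert scheme $\mathrm{Hilb}^{n-1,n}$. Its virtual class is $\pm\hbar$ times its fundamental class, independently of $j$; see \cite{GSY} and compare \cite{Nes}. It maps to $\mathrm{Hilb}^n$ with degree $n$. The leading term of the inverse Euler class of the moving part is $(-1)^{j-1}/(jt)$, up to a sign independent of $j$. Summing over $j$ gives $c=\pm n\hbar\log(1\pm z)$, where the signs depend on the conventions for $z$ and $\hbar$.
\end{proof}

Put $f=e^{c/\hbar}\in S^\times$ and $\Phi=f\,\Phi_0$. By (V1)--(V3), $\Phi$ is a flat isomorphism from the completion of $M_{eq}\otimes\Q$ to that of $M_{Kah}\otimes\Q$. It satisfies
\begin{equation}\label{eq:vertex}
\Psi_F|_{t=\hbar}\big(\Phi(\tau)\big)=V_F(\tau):=\big(V^\tau|_F\big)\big|_{t=\hbar}.
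\end{equation}
Since $\widehat V^1=(\Psi^{0+})^{-1}V^1$ is polynomial in $t$ and equals $1+O(1/t)$, it is $1$. Hence $\Phi(1)=f\cdot1$. The proof of Lemma \ref{lem:free}(2) uses only the completion of $\Phi$, so $M_{eq}\otimes\Q$ is free of rank $r$.

\subsubsection{The $D$-module of twisted traces}

\begin{lem}\label{lem:vertex}
We have $V_F=\tr_F$ for every fixed point $F$.
\end{lem}

\begin{proof}
Let $R=\Q[a,\hbar]_{(\hbar)}$, and let $\eta\in\cH\otimes R$ satisfy $\eta|_F=0$. We claim that each $z$-coefficient of $\tr_F(\eta^n)$ and of $V_F(\eta^n)$ tends to zero $\hbar$-adically as $n\to\infty$.

For the trace, the reduction of $(\cA\otimes R)v_F$ modulo $\hbar$ is a cyclic module over a commutative ring. The element $\eta$ kills its generator, and so kills the whole module. Hence $\tr_F(\eta^n)$ is divisible by $\hbar^n$.

For the vertex, a coefficient of $V^{\eta^n}|_F$ is a finite sum of localization integrals over components $Z$ of torus-fixed quasimaps. The torus $T^!$ acts trivially on $\mathbb P^1$. So its weights on the tautological bundles along $Z$ are the same as at $F$. Therefore $\eta|_Z$ lies in the ideal generated by $\hbar$, $t$ and the nilpotent ideal $H^{>0}(Z)$. After multiplication by a denominator independent of $n$, the coefficient thus lies in the $(n-n_0)$-th power of the maximal ideal of $\Q[a,\hbar,t]_{(\hbar,t)}$, for a fixed $n_0$. The coefficient is regular along $t=\hbar$. We may therefore cancel the factors $t-\hbar$ of the denominator and set $t=\hbar$, losing only a bounded order of vanishing. This proves the claim.

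Since $\tr$ is an isomorphism, we can write $V_F=\sum_{F'}g_{F'}\tr_{F'}$ with $g_{F'}\in L\zz$. Suppose that some $g_{F'}$ with $F'\neq F$ is nonzero. Among all of these, choose a term $g_{F',\beta}z^\beta$ of lowest order. The Kirwan map is onto by (V2), so there is $\eta\in\cH\otimes R$ restricting to $e_{F'}$. For all $n\geq1$, the $z^\beta$-coefficient of
\[
V_F(\eta^n)-g_F\tr_F(\eta^n)
\]
equals $g_{F',\beta}$. By the claim it tends to zero, a contradiction.

Thus $V_F=g_F\tr_F$. The two functionals satisfy the same differential equation and agree at $z=0$, so $g_F=1$.
\end{proof}

By \eqref{eq:vertex}, this is condition (c). It remains to remove the completion.

\begin{lem}\label{lem:rational}
The matrices of $\Phi^{\pm1}$ have entries in $(S\otimes\Q)[a,\hbar]$.
\end{lem}

\begin{proof}
We first show that the entries are rational in $z$. In the ADE case, choose a divisor $x$ whose restrictions to the fixed points are distinct. The elements $\nabla_x^i1$ for $0\le i<r$ form a basis of each module over $L(z)$, as one sees at $z=0$. The map $\Phi$ matches these bases, so it is rational.

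In the Jordan case, put $\cK=\Q(a)(z)\subset\widehat\cK=\Q(a)(\!(z)\!)$. We work in the field $\widehat\cK(\!(\hbar)\!)$, which contains $\Q(a)[\![z,\hbar]\!]$.

By Section \ref{ssec:verma}, the matrix $\tr$ has entries in $\Q(a)[\![z,\hbar]\!]$. Verma traces are rational in $z$ by \cite[Theorem 4.9]{ES}. So $Q_F$ has entries in $\cK(\!(\hbar)\!)$.

Since the divisor generates quantum cohomology, the whole quantum product is rational in $z$. Its structure constants therefore lie in $\cK[\![\hbar]\!]$. It is the cup product modulo $\hbar$, so Hensel's lemma shows that $\pi_F$ and $u_F$ are defined over $\cK[\![\hbar]\!]$. Lemma \ref{lem:split} then gives an idempotent over $\cK(\!(\hbar)\!)[\![t]\!]$. By Proposition \ref{prop:quantum}(1) and uniqueness over $\widehat\cK(\!(\hbar)\!)$, this idempotent is $P_F$. So all Taylor coefficients of $P_F$ in $(\hbar,t)$ lie in $\cK$. Hence $P_F|_{t=\hbar}$ has entries in $\cK[\![\hbar]\!]$.

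The elements $Q_F1$ form a basis, and condition (c) gives $\Phi(Q_F1)=f\,P_F|_{t=\hbar}1$. Thus $\Phi$ has entries in $\cK(\!(\hbar)\!)$. Being graded, $\Phi$ is polynomial in $\hbar$. It is therefore rational in $z$.

In both cases $\Phi^{\pm1}$ are rational flat maps between connections that are regular on the K\"ahler torus away from the divisors $z^\beta=1$, $\beta\in\Delta$. They have no other poles on this torus, since differentiating transversally would raise the order of such a pole. After multiplication by a product of factors $1-z^\beta$, their entries are Laurent polynomials in $z$ that lie in $\Q[a,\hbar]\zz$. This proves the lemma.
\end{proof}

So $\Phi$ is a quantum Hikita isomorphism satisfying (c). Theorem \ref{thm:main} now gives parts (2) and (3) of Theorem \ref{thm:examples}. \qed

\end{document}
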